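\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Asymptotically Tight Bounds for Deterministic Non-Monotone\\
Submodular Maximization with Preemption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online maximization of a nonnegative submodular function in
the preemptive model, where an algorithm may discard elements at any time
but can never take one back. Constant competitive ratios have been known
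since 2015 for randomized algorithms, and for deterministic algorithms
when the function is monotone. The deterministic non-monotone case was
open, even without a constraint. We give a deterministic polynomial-time
algorithm with ratio $1/8$ without a constraint and $1/132$ under any
matroid constraint. We also determine, up to a constant factor, how the
ratio depends on the recourse, the number of changes allowed per arrival.
For every matroid of rank $k$ and every $3\le C\le k$, the optimal
deterministic ratio with recourse $C$ is $\Theta(\sqrt{C/k})$. Our
algorithms split the accepted elements into two classes that bound the
value of every feasible set. They report the union of the classes, after
removing the elements that damage it too much, and nonnegativity of the
objective limits the total weight lost in this way. The upper bound holds
even for algorithms that may take elements back.
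\end{abstract}

\section{Introduction}\label{sec:intro}
A system that keeps a working selection from a stream, such as a team, a
set of contracts, or a small summary, can usually release an item more
easily than it can recover one. The preemptive model of \citet{bfs19}
captures this asymmetry. An element can be accepted only when it arrives,
and it can be discarded at any later time. The value of the selection is
a nonnegative submodular function, which we do not assume to be monotone.
Directed cuts show the difficulty that this creates. A vertex accepted
long ago may be the head of all arcs leaving a valuable new vertex, and
the new vertex is then worthless for as long as the old one is kept.

Formally, a preemptive algorithm holds, after the $t$-th arrival $e_t$, a
set $S_t\subseteq S_{t-1}\cup\{e_t\}$ that is independent in a matroid of
rank $k$. Its ratio is $\alpha$ if $f(S_t)\ge\alpha\OPT_t$ at all times,
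where $\OPT_t$ is the best value of an independent set of arrived
elements. Its recourse is the maximum of $|S_t\triangle S_{t-1}|$. We ask
which ratios a deterministic algorithm can guarantee. Such a guarantee
remains valid when later arrivals depend on the sets reported earlier.

For monotone objectives, the deterministic ratio $1/4$ is achievable
under every matroid \citep{ck15,cgq15}. For general objectives,
randomized algorithms achieve $1/e$ without a constraint \citep{bfs19}
and $3-2\sqrt2$ under a matroid constraint \citep{fkk18}. Their analyses
rely on the fact that no element is selected with probability close to
one. In the summary table of \citet{bfs19}, the entry for deterministic
algorithms with general objectives is the only empty one. To our
knowledge it has remained empty, and nothing was known beyond the ratio
$1/k$ obtained by holding the best set of at most one element.

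We show that randomization is not needed for a constant ratio.
Theorem~\ref{thm:constant} gives a deterministic algorithm with ratio
$1/8$ without a constraint and $1/132$ under any matroid. This algorithm
may discard many elements at once, and that cannot be avoided.
Theorem~\ref{thm:recourse} achieves the ratio $\Omega(\sqrt{C/k})$ with
recourse $C$, and Theorem~\ref{thm:upper} shows that no deterministic
algorithm exceeds $\sqrt{C/k}$. With constant recourse and a cardinality
constraint, the optimal ratio is therefore of order $k^{-1/2}$ for
deterministic algorithms, whereas it is $1/4$ for randomized algorithms
that may reinsert elements \citep{agg26}. Table~\ref{tab:summary}
collects the bounds. They are tight up to constant factors; we do not
determine the optimal constants.

Our algorithms (Section~\ref{sec:algorithm}) start from the main idea of
\citet{agg26}. That work gives probability one half to each arrival with
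positive marginal value, and maintains an inequality that bounds every
feasible set in terms of the resulting fractional solution. The
inequality survives later arrivals because old marginal values can only
decrease. We realize the probability one half by two color classes, and
obtain a deterministic inequality of the same kind, in which every
element carries a weight (Lemma~\ref{lem:certificate}). The obstacle is
that we can neither sample a class nor switch between the classes. We
must hold their union, which may have value zero. We therefore remove an
element whenever its removal raises the value by more than half of its
weight. When no such element is left, the union is worth a constant
fraction of the weight that it holds (Lemma~\ref{lem:surplus}). The
removed weight is also under control. Putting all removed elements back
would undo the gains of their removals, and the resulting set still has
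nonnegative value (Lemma~\ref{lem:budget}). With recourse $C$, we hold
only $O(\sqrt{Ck})$ elements, so that a few removals per arrival restore
lost value quickly enough (Lemma~\ref{lem:recovery}).

The upper bound (Section~\ref{sec:upper}) is a short adaptive form of the
directed-cut instances of \citet{bfs19} and \citet{agg26}. A group of
unit elements arrives first. An algorithm that holds few of them has a
poor ratio immediately. If it holds many, a single heavy element arrives
whose arcs point to exactly the held elements, and only $C-1$ of these
can be removed in time.

\begin{table}[t]
\centering
\caption{Deterministic ratios for non-monotone submodular maximization
with preemption. Here $k$ is the rank, which is the number of elements
when there is no constraint. In all three settings, the previous ratio
was the trivial $1/k$. The achievable ratios use polynomial time, except
for the one marked $*$. The upper bound $0.382$ is for partition
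matroids.}\label{tab:summary}
\smallskip
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\toprule
Constraint & Recourse & Achievable ratio & Upper bound\\
\midrule
None & Unlimited & $1/8$ (Theorem~\ref{thm:constant})
 & $0.439$ \citep{bfs19}\\
 & & $0.207^*$ (Proposition~\ref{prop:shapley}) & \\
Matroid & Unlimited & $1/132$ (Theorem~\ref{thm:constant})
 & $0.382$ \citep{chan17}\\
Matroid & $3\le C\le k$
 & $\Omega(\sqrt{C/k})$ (Theorem~\ref{thm:recourse})
 & $\sqrt{C/k}$ (Theorem~\ref{thm:upper})\\
\bottomrule
\end{tabular}
\end{table}

\section{Related work}\label{sec:related}

\paragraph{Preemptive algorithms.}
\citet{bfs19} show that no deterministic algorithm exceeds
$(5-\sqrt{17})/2$ without a constraint. For monotone objectives,
\citet{chan17} approach $0.3178$ deterministically under large
cardinality budgets, and they prove the deterministic upper bound
$(3-\sqrt5)/2$ for partition matroids. For general objectives,
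\citet{sen23} improve the ratio of \citet{fkk18} to about $0.1921$ for
partition matroids with large budgets. Both of these algorithms sample
the arrivals at random.

\paragraph{Bounded recourse.}
\citet{duetting24} give deterministic constant ratios for monotone
objectives with a constant number of insertions per arrival.
\citet{duetting25} and \citet{fu26} determine the optimal randomized
ratios in that setting, with unlimited and with polynomially many
queries. \citet{agg26} treats non-monotone objectives, with a randomized
algorithm and an input fixed in advance. All of these works allow
reinsertion. Our first algorithm inserts at most one element per arrival,
so Theorems~\ref{thm:constant} and~\ref{thm:upper} show that, for
non-monotone objectives, it matters greatly whether removals are counted.
Our analysis of bounded recourse looks back to the last time at which the
solution was good, as does the local search analysis of
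\citet{duetting24}.

\paragraph{Derandomization by disjoint solutions.}
Growing two disjoint sets in place of one random set is a known offline
technique \citep{kuhnle19,han20}, and our coloring rule is that of
\citet{han20}. Those algorithms return the better set at the end, which a
preemptive algorithm cannot do. Offline, deterministic algorithms reach
$0.401$ under a matroid constraint \citep{chen26}.

\paragraph{Exchanges and removals.}
We use the exchange rule of \citet{ashwin11} and \citet{ck15}, with
weights that are updated after removals as in \citet{cgq15}. Restoring
removed elements in reverse order is a standard step in the analysis of
such algorithms. The use of nonnegativity to pay for removals resembles
the shrinking set in the double greedy algorithm of \citet{bfns15}. What
is new here is the removal rule, which compares the damage that an
element does to the union with its weight inside its own class.

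\section{Model and preliminaries}\label{sec:model}

\subsection{Model}
The elements of $V$ arrive in the order $e_1,\ldots,e_n$, and $X_t$ is
the set of the first $t$ of them. The objective
$f:2^V\to\mathbb R_{\ge0}$ is submodular. That is, the marginal value
$f(e\mid Y)=f(Y\cup\{e\})-f(Y)$ of an element $e\notin Y$ does not
increase as $Y$ grows. We write $f_0=f(\varnothing)$, which may be
positive. The feasible sets are the independent sets of a matroid of rank
$k$ on $V$. Loops lie in no feasible set and can be skipped, so we assume
that there are none. Algorithms access $f$ and the matroid by value and
independence queries on arrived elements.

An algorithm starts from $S_0=\varnothing$ and reports an independent set
$S_t\subseteq X_t$ at the end of step $t$. It is \emph{preemptive} if
$S_t\subseteq S_{t-1}\cup\{e_t\}$ for all $t$. It has \emph{recourse} $C$
if $|S_t\triangle S_{t-1}|\le C$ for all $t$. A deterministic algorithm
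has \emph{ratio} $\alpha$ if, for every objective, order, and time,
\[
 f(S_t)\ge\alpha\OPT_t,\qquad
 \OPT_t=\max\{f(Q):Q\subseteq X_t\text{ independent}\}.
\]

\subsection{Preliminaries}\label{sec:prelim}
Write $c^+=\max\{c,0\}$. For numbers $w_e$ and a set $Y$, write
$w(Y)=\sum_{e\in Y}w_e$, and let $Y_{<e}$ be the set of elements of $Y$
that arrived before $e$. We use two consequences of submodularity. For
disjoint sets $Y,Y'$ and any $Q$,
\begin{equation}\label{eq:half}
 f(Q)\le f(Q)+f(Q\cup Y\cup Y')\le f(Q\cup Y)+f(Q\cup Y').
\end{equation}
For $Y\subseteq S$, adding the elements of $S\setminus Y$ to $Y$ one at a
time gives
\begin{equation}\label{eq:subset}
 f(Y)\le f(S)-\sum_{e\in S\setminus Y}f(e\mid S\setminus\{e\}).
\end{equation}

Our algorithms handle the matroid through the following \emph{exchange
process}. It maintains an independent set $B$, initially empty. Each
element of $B$ has a positive key $\pi_e$ that may increase over time but
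never decreases. When $u$ arrives and $B\cup\{u\}$ is independent, its
\emph{price} is $\theta_u=0$. Otherwise, let $\sigma_u$ be an element of
smallest key among the elements other than $u$ of the unique circuit in
$B\cup\{u\}$, and let $\theta_u$ be its key. The process may accept $u$
with a key of at least $\theta_u$. It then adds $u$ to $B$ and deletes
$\sigma_u$, if $\sigma_u$ is defined. A deleted element keeps its last
key. The next lemma is the usual charging argument for this process.

\begin{lemma}[Prices are covered by keys]\label{lem:exchange}
Let $A$ be the set of elements accepted so far. Every independent set $Q$
of arrived elements satisfies
$\pi(Q\cap A)+\theta(Q\setminus A)\le\pi(B)$.
\end{lemma}
\begin{proof}
Fix $x>0$ and let $B_x=\{e\in B:\pi_e\ge x\}$. The span of $B_x$ never
shrinks. Indeed, an element leaves $B_x$ only as some $\sigma_u$ with
$\theta_u\ge x$. All other elements of the circuit, including $u$, then
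have keys at least $x$, and they span $\sigma_u$.

An element $o\in Q\cap A$ with $\pi_o\ge x$ belonged to $B_x$ at some
time. An element $o\in Q\setminus A$ with $\theta_o\ge x$ was spanned by
$B_x$ when it arrived. Hence the current $B_x$ spans all these elements.
They form an independent set, so there are at most $|B_x|$ of them.
Integrating this bound over $x>0$ proves the lemma.
\end{proof}

\section{Achievable results}\label{sec:algorithm}

\begin{theorem}[A deterministic constant ratio]\label{thm:constant}
There is a deterministic preemptive algorithm with ratio $1/132$ for
every nonnegative submodular function and every matroid. When all sets
are feasible, its ratio is $1/8$.
\end{theorem}

\begin{theorem}[Deterministic ratio with bounded recourse]
\label{thm:recourse}
There is an absolute constant $c>0$ such that, for all integers
$3\le C\le k$, some deterministic preemptive algorithm with recourse $C$
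has ratio $c\sqrt{C/k}$ for every nonnegative submodular function and
every matroid of rank $k$.
\end{theorem}

Both algorithms store $O(k)$ elements and make $O(nk)$ queries in total.
The constant $c$ that our proof gives is small, and we have not tried to
optimize it.

\subsection{The algorithms}\label{sec:alg}
The algorithms change a held set $S$ by two operations: inserting the
arriving element, and removing a held element. A \emph{moment} is any
point between two operations. Let $A$ be the set of elements accepted so
far. Every accepted element receives a permanent color, $1$ or $2$. For
$Y\subseteq A$, let $Y^j$ be the set of elements of $Y$ with color $j$.

A held element $e$ of color $j$ has three marginal values,
\begin{equation}\label{eq:marginals}
 w_e=f(e\mid S^j_{<e}),\qquad
 r_e=f(e\mid S_{<e}),\qquad
 m_e=f(e\mid S\setminus\{e\}).
\end{equation}
We call $w_e$ its \emph{weight} and $m_e+w_e/2$ its \emph{surplus}. For
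an arriving element $u$, put
\[
 w_u=\max\{f(u\mid S^1),f(u\mid S^2)\},\qquad r_u=m_u=f(u\mid S).
\]
If $u$ is accepted, it receives a color that attains the maximum, so
these values agree with \eqref{eq:marginals}. When an element is rejected
or removed, its three values are frozen as they stood just before.

Submodularity gives $m_e\le r_e\le w_e$. The values $w_e$ and $r_e$
never decrease, because $S_{<e}$ can only shrink, and they are not
affected by elements that arrive after $e$. Only elements of positive
weight will be accepted. We track the three quantities
\begin{equation}\label{eq:potentials}
 v=f(S)=f_0+r(S),\qquad
 g=f(S^1)+f(S^2)=2f_0+w(S),\qquad
 G=2f_0+w(A),
\end{equation}
where the identities follow by telescoping in arrival order. The total
$G$ is nonnegative and never decreases. We write $v_t$ and $G_t$ for the
values at the end of step $t$.

Both algorithms run the exchange process of Section~\ref{sec:prelim}. To
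\emph{accept} $u$, they accept it in that process and insert it into $S$.
If $\sigma_u$ is defined and held, they then remove it from $S$; we say
that it is \emph{evicted}. An element removed from $S$ for any other
reason stays in $B$, where it continues to set prices. All ties are
broken by a fixed rule.

Algorithm~\ref{alg:one} uses the keys $\pi_e=w_e$. After each arrival, it
\emph{prunes} elements of negative surplus until none is left.

\begin{algorithm}[t]
\caption{Constant ratio, with keys $\pi_e=w_e$}\label{alg:one}
\begin{algorithmic}[1]
\For{each arriving element $u$}
 \If{$w_u>6\theta_u$} accept $u$ \EndIf
 \While{some $e\in S$ has $m_e+w_e/2<0$}
  \State remove $e$ from $S$ \Comment{$e$ is pruned}
 \EndWhile
 \State report $S$
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:two} uses the parameters
\begin{equation}\label{eq:parameters}
 q=C-2,\qquad \ell=23+\bigl\lceil\sqrt{qk}\,\bigr\rceil,\qquad
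 \kappa=\frac{24(\ell+1)}q.
\end{equation}
Since $1\le q\le k$, we have $\ell+1\ge24$ and $\kappa\ge24$. The
algorithm holds at most $\ell$ elements, and it makes at most $q$
removals per step apart from an eviction. It may thus fall behind with
its pruning, and so it must limit the value lost in one step. For this
purpose it rejects arrivals that would lower the value by more than
$w_u/\kappa$. It also uses the keys $\pi_e=w_e+\kappa r_e^+$, which make
it expensive to evict an element that contributes to $v$.

\begin{algorithm}[t]
\caption{Recourse $C$, with keys $\pi_e=w_e+\kappa r_e^+$}\label{alg:two}
\begin{algorithmic}[1]
\For{each arriving element $u$}
 \If{$w_u\le12G/\ell$} reject $u$ \Comment{$u$ is light}
 \ElsIf{$r_u<-w_u/\kappa$} reject $u$ \Comment{$u$ is harmful}
 \ElsIf{$w_u\le6\theta_u$} reject $u$ \Comment{$u$ is blocked}
 \Else\ accept $u$
 \EndIf
 \For{$i=1,\ldots,q$} \Comment{the cleaning loop}
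  \If{some element of $S$ has negative surplus}
   \State remove an element of smallest surplus from $S$
   \Comment{it is pruned}
  \ElsIf{$|S|>\ell$}
   \State remove an element of smallest weight from $S$
   \Comment{it is trimmed}
  \EndIf
 \EndFor
 \State report $S$
\EndFor
\end{algorithmic}
\end{algorithm}

For either algorithm, let $D$ be the set of pruned elements, and let $E$
be the set of evicted or trimmed elements. Then $S$, $D$, and $E$
partition $A$.

\subsection{Feasibility and recourse}

\begin{lemma}[Feasibility and recourse]\label{lem:feasible}
Both algorithms are preemptive, report independent sets, and satisfy
$w(E)\le G/6$ at every moment. Algorithm~\ref{alg:two} has recourse $C$
and satisfies $|S|\le\ell+1$ at every moment.
\end{lemma}
\begin{proof}
Only the arriving element is ever inserted, and $S\subseteq B$ at the end
of every step. A step of Algorithm~\ref{alg:two} makes at most one
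insertion, one eviction, and $q$ further removals, so the recourse is at
most $C$. If the step begins with $|S|\le\ell$, then $|S|\le\ell+1$
throughout. If the cleaning loop starts with $|S|=\ell+1$, its first
iteration removes an element. Hence the step ends with $|S|\le\ell$. This
also shows that trimming occurs only in the first iteration, after an
acceptance without an eviction.

It follows that a step adds at most one element $e$ to $E$, and only if
it accepts its arrival $u$. If $e$ is evicted, then
$w_e\le\pi_e=\theta_u<w_u/6$. If $e$ is trimmed in step $t$, then
$G=G_{t-1}+w_u$ just before, and $u$ is not light. Therefore
\[
 w_e\le\frac{G_{t-1}+w_u}{\ell+1}\le\frac{w_u}{12}+\frac{w_u}{24}
 \le\frac{w_u}6.
\]
Weights never decrease, so summing over the steps gives
$w(E)\le w(A)/6\le G/6$.
\end{proof}

The algorithms store only $B$, the arriving element, and $O(k)$ numbers.
Finding $\sigma_u$ takes $O(k)$ independence queries, and updating
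\eqref{eq:marginals} after an operation takes $O(k)$ value queries. There
are at most $2n$ operations, which gives the stated number of queries.

\subsection{The value of the held set}\label{sec:value}
The three lemmas of this section hold for both algorithms. The first is
the deterministic counterpart of the inequality of \citet{agg26}. A
uniformly random color class contains each accepted element with
probability one half, and the weight of an element remains a valid bound
on its marginal values whatever arrives later.

\begin{lemma}[Weights bound every set]\label{lem:certificate}
At the end of step $t$, let $Q\subseteq X_t$, and let
$Y_j\subseteq A^j\cup Q$ for $j=1,2$. Then
\begin{equation}\label{eq:certificate-general}
 f(Q)\le\sum_{j=1}^2
 \Bigl[f(Y_j)+w\bigl((A^j\cup Q)\setminus Y_j\bigr)\Bigr].
\end{equation}
In particular,
\begin{equation}\label{eq:certificate}
 f(Q)\le G+w(Q\cap A)+2w(Q\setminus A).
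\end{equation}
\end{lemma}
\begin{proof}
Fix $j$ and an element $e\in X_t$. When $e$ arrived, the held class $S^j$
was a subset of $A^j_{<e}$, and the weight of $e$ was at least
$f(e\mid S^j)$. Since the weight has not decreased,
$f(e\mid A^j_{<e})\le w_e$.

Now add the elements of $(A^j\cup Q)\setminus Y_j$ to $Y_j$ in arrival
order. When $e$ is added, the current set contains $A^j_{<e}$, so the
value rises by at most $w_e$. Thus the $j$-th bracket in
\eqref{eq:certificate-general} is at least $f(A^j\cup Q)$, and
\eqref{eq:half} proves \eqref{eq:certificate-general}. Taking
$Y_1=Y_2=\varnothing$ gives \eqref{eq:certificate}.
\end{proof}

The second lemma bounds the weight of the elements that are discarded
because of the damage they do. Let $Z$ be the set of elements rejected as
harmful. For Algorithm~\ref{alg:one}, this set is empty and its term is
omitted.

\begin{lemma}[Nonnegativity pays for pruning]\label{lem:budget}
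At every moment,
\begin{equation}\label{eq:budget}
 \tfrac12w(D)+\tfrac1\kappa w(Z)\le v+r^+(E)\le v+w(E).
\end{equation}
\end{lemma}
\begin{proof}
Start from $S$ and put back the elements of $D\cup E$ in the reverse
order of their removal. Every other element that was held when $e$ was
removed is either still held or was removed after $e$. It is therefore
present when $e$ is put back, and the value rises by at most $m_e$. This
produces the set $A$. Next add the elements of $Z$. The set held at the
arrival of $z\in Z$ is contained in $A$, so the value rises by at most
$m_z$. Hence
\[
 0\le f(A\cup Z)\le v+m(D)+m(E)+m(Z).
\]
Finally, $m_e<-w_e/2$ on $D$, $m_e<-w_e/\kappa$ on $Z$, and
$m_e\le r_e^+\le w_e$ on $E$.
\end{proof}

The third lemma shows that a held set whose value is small compared with
$G$ contains elements of negative surplus.

\begin{lemma}[Total surplus]\label{lem:surplus}
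At every moment,
\begin{equation}\label{eq:surplus}
 \sum_{e\in S}\Bigl(m_e+\frac{w_e}2\Bigr)
 \le2v-\frac g2\le3v-\frac G4.
\end{equation}
In particular, if no held element has negative surplus, then $g\le4v$ and
$G\le12v$.
\end{lemma}
\begin{proof}
By \eqref{eq:subset}, $f(S^1)\le v-m(S^2)$ and $f(S^2)\le v-m(S^1)$.
Adding these gives $m(S)\le2v-g$. Together with $w(S)\le g$, this proves
the first inequality. Lemmas~\ref{lem:budget} and~\ref{lem:feasible} give
\[
 G=g+w(D)+w(E)\le g+2v+3w(E)\le g+2v+\frac G2.
\]
Thus $g\ge G/2-2v$, which proves the second inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:constant}}

\begin{proof}
Run Algorithm~\ref{alg:one}, consider the end of step $t$, and let
$Q\subseteq X_t$ be independent. No held element has negative surplus, so
$g\le4v$ and $G\le12v$ by Lemma~\ref{lem:surplus}. Since
$B\subseteq S\cup D$, Lemmas~\ref{lem:budget} and~\ref{lem:feasible} give
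\[
 w(B)\le g+w(D)\le4v+2v+\frac G3\le10v.
\]
A rejected element $o$ has $w_o\le6\theta_o$. By \eqref{eq:certificate}
and Lemma~\ref{lem:exchange},
\[
 f(Q)\le G+w(Q\cap A)+12\,\theta(Q\setminus A)\le G+12\,w(B)\le132v.
\]

Now suppose that all sets are feasible. Then all prices are zero, no
rejected element has positive weight, and $E$ is empty. In particular,
$w(D)\le2v$ by Lemma~\ref{lem:budget}. Apply
\eqref{eq:certificate-general} with $Y_j=(A^j\cup Q)\cap S$. The set
$(A^j\cup Q)\setminus Y_j$ consists of pruned and rejected elements, so
its weight is at most $w(D)$. We have $S\setminus Y_j\subseteq S^{3-j}$,
and $-m_e\le w_e/2$ for every held element. Hence \eqref{eq:subset} gives
$f(Y_j)\le v+w(S^{3-j})/2$. Altogether,
\[
 f(Q)\le2v+\frac g2+2w(D)\le2v+2v+4v=8v.\qedhere
\]
\end{proof}

Appendix~\ref{app:shapley} raises the ratio $1/8$ to about $0.207$ when
the number of queries is unlimited. The proof above also extends to
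several matroids. The order $1/p$ in the next corollary is optimal for
deterministic preemptive algorithms, even when the objective is linear
\citep{ashwin11}.

\begin{corollary}[Intersections of matroids]\label{cor:intersection}
If the feasible sets are the common independent sets of $p$ matroids,
then a deterministic polynomial-time preemptive algorithm has ratio
$1/(144p+12)$.
\end{corollary}
\begin{proof}
Run one exchange process for each matroid, with sets $B_i$, prices
$\theta^i_u$, and keys $w_e$. In Algorithm~\ref{alg:one}, let
$\theta_u=\sum_i\theta_u^i$, and accept $u$ in all processes or in none.
Evict every held element that leaves some $B_i$. Do this in decreasing
order of arrival, so that these elements keep their weights until they
are removed. Their total weight is at most $\theta_u<w_u/6$, so
$w(E)\le G/6$ still holds. The lemmas of Section~\ref{sec:value}
therefore apply and give $G\le12v$. For a feasible set $Q$,
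\eqref{eq:certificate} and Lemma~\ref{lem:exchange} give
$f(Q)\le G+12\sum_iw(B_i)\le(12p+1)G$.
\end{proof}

\subsection{Recovery with bounded recourse}
We now turn to Algorithm~\ref{alg:two}. Call a moment \emph{good} if
$v\ge G/24$, and \emph{bad} otherwise. A step is good or bad according to
the moment at which it ends. Time zero is good, since $G_0=2v_0$. One
arrival can increase $G$ by a large factor without increasing $v$, so bad
steps do occur. The next lemma shows that the value rises quickly while
they last.

\begin{lemma}[Progress in bad steps]\label{lem:recovery}
A bad step $t$ trims no element and satisfies
\begin{equation}\label{eq:progress}
 v_t\ge v_{t-1}+G_{t-1}/\kappa.
\end{equation}
Every step $t$, good or bad, satisfies $G_t\le\frac98\kappa v_t$.
\end{lemma}
\begin{proof}
Removing a held element $e$ of color $j$ changes $v$ by $\Delta v=-m_e$.
Since $G=g+w(A\setminus S)$, it changes $G$ by
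\[
 \Delta G=w_e-f(e\mid S^j\setminus\{e\})\le w_e-m_e.
\]
If $e$ is pruned, then $0<w_e<2\Delta v$, and so
\begin{equation}\label{eq:prune-change}
 \Delta G\le3\Delta v.
\end{equation}
Thus pruning turns a good moment into a good moment.

An iteration of the cleaning loop that does not prune starts with no
negative surplus. Then $v\ge G/12$ by Lemma~\ref{lem:surplus}. If the
iteration does nothing, it ends at a good moment. If it trims $e$, then
$m_e\le w_e\le G/(\ell+1)\le G/24$, and
\[
 (v+\Delta v)-\frac{G+\Delta G}{24}
 \ge v-\frac G{24}-\frac{23m_e+w_e}{24}
 \ge\frac G{24}-w_e\ge0.
\]
So this iteration also ends at a good moment. Consequently, in a bad
step, all $q$ iterations prune, and all of them start at bad moments.

Fix a bad step $t$, and let $\widehat G\ge G_{t-1}$ be the value of $G$
at the start of its cleaning loop. At a bad moment, the right side of
\eqref{eq:surplus} is below $-G/8$, and $|S|\le\ell+1$. The smallest
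surplus is therefore below $-\widehat G/(8(\ell+1))$, and pruning that
element raises $v$ by more than $\widehat G/(8(\ell+1))$. By
\eqref{eq:parameters}, the whole loop raises $v$ by at least
$3\widehat G/\kappa$.

Before the loop, $v$ changes only if the arrival $u$ is accepted. In that
case its weight at arrival satisfies $w_u\le\widehat G$. The insertion
lowers $v$ by at most $w_u/\kappa$, because $u$ is not harmful. The
eviction of an element $e$ lowers $v$ by
$m_e\le r_e^+\le\pi_e/\kappa\le w_u/(6\kappa)$. The total loss is less
than $2\widehat G/\kappa$, so $v_t\ge v_{t-1}+\widehat G/\kappa$. This
proves \eqref{eq:progress} and also $\widehat G\le\kappa v_t$.

The loop starts from a nonnegative value, so it raises $v$ by at most
$v_t$. Hence \eqref{eq:prune-change} gives
$G_t\le\widehat G+3v_t\le(\kappa+3)v_t\le\frac98\kappa v_t$. For a good
step, $G_t\le24v_t\le\kappa v_t$.
\end{proof}

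\subsection{Proof of Theorem~\ref{thm:recourse}}

\begin{proof}
Run Algorithm~\ref{alg:two}. Lemma~\ref{lem:feasible} gives feasibility
and the bound on the recourse. Fix a time $t$ and an independent set
$Q\subseteq X_t$. Quantities without a time index refer to the end of
step $t$. Let $s\le t$ be the last good step, where $s=0$ is allowed.
Summing \eqref{eq:progress} over the bad steps $s+1,\ldots,t$ gives
$v_s\le v$ and
\begin{equation}\label{eq:history}
 G_s\le24v,\qquad \sum_{\tau=s+1}^tG_{\tau-1}\le\kappa v.
\end{equation}

We first bound $r^+(E)$. All trimming occurred by the end of step $s$, so
the trimmed elements contribute at most $G_s/6\le4v$ by
Lemma~\ref{lem:feasible}. An element $e$ evicted by $u$ has
$r_e^+\le w_u/(6\kappa)$, so the evicted elements contribute at most
$G/(6\kappa)\le v$ by Lemma~\ref{lem:recovery}. Together with
Lemma~\ref{lem:budget}, this gives
\begin{equation}\label{eq:discarded}
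 r^+(E)\le5v,\qquad w(D)\le12v,\qquad w(Z)\le6\kappa v.
\end{equation}

We now bound the weight of the three kinds of rejected elements of $Q$.
Harmful elements have positive weight, so those in $Q$ weigh at most
$w(Z)\le6\kappa v$.

A light element that arrives in step $\tau$ has weight at most
$12G_{\tau-1}/\ell$. At most $k$ elements of $Q$ arrive by step $s$, and
one element arrives in each later step. By \eqref{eq:history} and
$\ell\ge12$, the light elements of $Q$ weigh at most
\[
 \frac{12}\ell\,(24kv+\kappa v)\le\frac{288k}\ell\,v+\kappa v.
\]

By Lemma~\ref{lem:exchange}, the blocked elements of $Q$ weigh at most
$6\pi(B)$. Every held element satisfies $r_e\ge-w_e/\kappa$, since this
was true at its arrival and neither value decreases. Hence
$r^+(S)\le r(S)+w(S)/\kappa\le v+G/\kappa$. Using $r^+(D)\le w(D)$ and
\eqref{eq:discarded}, we obtain
\[
 \pi(B)\le w(A)+\kappa\bigl(r^+(S)+r^+(D)+r^+(E)\bigr)
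 \le2G+18\kappa v.
\]

Substituting the three bounds and $w(Q\cap A)\le G$ into
\eqref{eq:certificate} gives
\begin{align*}
 f(Q)&\le2G+2\Bigl(6\kappa v+\frac{288k}\ell\,v+\kappa v
        +12G+108\kappa v\Bigr)\\
 &=26G+230\kappa v+\frac{576k}\ell\,v
 \le\Bigl(260\kappa+\frac{576k}\ell\Bigr)v,
\end{align*}
where the last step uses $G\le\frac98\kappa v$. By \eqref{eq:parameters},
$\sqrt{qk}\le\ell$ and $\ell+1\le26\sqrt{qk}$. Therefore
$k/\ell\le\sqrt{k/q}$ and $\kappa\le624\sqrt{k/q}$. Since $q\ge C/3$, the
coefficient of $v$ is $O(\sqrt{k/C})$.
\end{proof}

\section{Upper bound result}\label{sec:upper}
In this section the algorithm need not be preemptive, and its computation
is unlimited. It may also be randomized if the adversary is
\emph{adaptive}. This means that the adversary sees $S_1,\ldots,S_{t-1}$
before it fixes the values of the subsets of $X_t$ that contain $e_t$.
Ratio $\alpha$ then means $\E f(S_t)\ge\alpha\,\E\OPT_t$ for all $t$.

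\begin{theorem}[Upper bound with recourse $C$]\label{thm:upper}
Fix any matroid of rank $k\ge2$ and an integer $C\ge1$. Every
deterministic algorithm with recourse $C$ and ratio $\alpha$ for this
matroid has
\[
 \alpha\le\sqrt{\frac{C-1}{k-1}}.
\]
The same bound holds for randomized algorithms with recourse $C$ on every
execution against an adaptive adversary.
\end{theorem}
\begin{proof}
Assume $\alpha>0$. Let the first $k$ arrivals form a basis, so that every
subset of $X_k$ is feasible. For $H\subseteq X_{k-1}$ and $M>0$, define
\[
 f(Y)=|Y\cap X_{k-1}|+
 \begin{cases}
 M\,|H\setminus Y|,&e_k\in Y,\\
 0,&e_k\notin Y.
 \end{cases}
\]
This is a linear function plus the cut function of arcs of weight $M$
from $e_k$ to $H$, so it is nonnegative and submodular. Its values on
subsets of $X_{k-1}$ do not depend on $H$ or $M$. Hence neither does the
distribution of $S_{k-1}$.

Since $\OPT_{k-1}=k-1$, we have $\E|S_{k-1}|\ge\alpha(k-1)$. The event
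$|S_{k-1}|\ge\alpha(k-1)$ therefore has some probability $\rho>0$. Choose
$H=S_{k-1}$ on this event, and $H=\varnothing$ otherwise. For a
deterministic algorithm, $\rho=1$ and this defines a single fixed
function.

The set $\{e_k\}$ has value $M|H|$, so
$\E\OPT_k\ge\rho M\alpha(k-1)$. If $e_k\in S_k$, then one change was
spent on inserting $e_k$, and so $|H\setminus S_k|\le C-1$. Thus
$\E f(S_k)\le k-1+\rho M(C-1)$. The guarantee at time $k$ now reads
\[
 \rho M\alpha^2(k-1)\le k-1+\rho M(C-1).
\]
Dividing by $\rho M$ and letting $M$ tend to infinity proves the theorem.
\end{proof}

\begin{corollary}[The optimal deterministic ratio]\label{cor:tight}
For every matroid of rank $k\ge2$ and every integer $C\ge3$, the optimal
ratio of a deterministic algorithm with recourse $C$ is
$\Theta(\min\{1,\sqrt{C/k}\})$, with absolute constants. This holds
whether or not reinsertion is allowed. In particular, a constant ratio
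requires recourse $\Omega(k)$.
\end{corollary}
\begin{proof}
For $C\le k$, combine Theorems~\ref{thm:recourse} and~\ref{thm:upper},
using $(C-1)/(k-1)\le C/k$. For $C>k$, apply Theorem~\ref{thm:constant},
since every preemptive algorithm has recourse at most $k+1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Deterministic preemptive algorithms achieve a constant ratio for
non-monotone submodular maximization under every matroid constraint. They
need the freedom to discard a number of elements proportional to the rank
in one step: with recourse $3\le C\le k$, the optimal ratio is
$\Theta(\sqrt{C/k})$. The exact constants remain open. Without a
constraint and with unlimited queries, the optimal ratio lies between
$0.207$ and $0.439$, and it is not known whether it reaches the
randomized ratio $1/e$ of \citet{bfs19}.

\appendix
\section{A larger ratio with unlimited queries}\label{app:shapley}
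Lemma~\ref{lem:certificate} uses the single probability one half. If the
multilinear extension can be evaluated exactly, one can average over all
probabilities, in the manner of non-oblivious local search \citep{fw14}.

\begin{proposition}\label{prop:shapley}
When all sets are feasible and queries are unlimited, a deterministic
preemptive algorithm has ratio $1/(2+2\sqrt2)>0.207$.
\end{proposition}
\begin{proof}
For $y\in[0,1]^V$, let $F(y)$ be the expected value of a set that
contains each $e$ independently with probability $y_e$. The function $F$
is linear in each coordinate, and $\partial_eF$ is nonincreasing in every
coordinate. For $e\in S$, define
\[
 \psi_e(z)=\partial_eF(z\one_S),\qquad \phi_e=\int_0^1\psi_e(z)\,dz.
\]
Thus $\phi_e$ is the Shapley value of $e$ in $S$. The function $\psi_e$
is nonincreasing with $\psi_e(1)=m_e$, so $m_e\le\phi_e$. The chain rule
gives $\phi(S)=v-f_0\le v$.

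The algorithm inserts every arrival and then removes elements with
$m_e<-\sqrt2\,\phi_e$, one at a time, until none is left. Freeze $m_e$,
$\psi_e$, and $\phi_e$ at removal, and let $D=X_t\setminus S$ at the end
of step $t$. A held element has $-\sqrt2\,\phi_e\le m_e\le\phi_e$, and so
$\phi_e\ge0$. A removed element has $-m_e\ge\sqrt2\,\phi_e^+$; when
$\phi_e<0$, this follows from $m_e\le\phi_e$. The argument of
Lemma~\ref{lem:budget} gives $0\le v+m(D)$, and hence
$\phi^+(D)\le v/\sqrt2$.

Fix $Q\subseteq X_t$ and $z\in[0,1]$. Let $y$ equal $1$ on $Q$, $z$ on
$X_t\setminus Q$, and $0$ elsewhere. Lemma~III.5 of \citet{fns11} states
that $F(x\vee\one_Q)\ge(1-z)f(Q)$ whenever all coordinates of $x$ are at
most $z$. Hence $F(y)\ge(1-z)f(Q)$.

Let $y'$ agree with $y$ on $S$ and vanish elsewhere. Taking expectations
in \eqref{eq:subset} gives
$F(y')\le v-(1-z)\,m(S\setminus Q)\le v+(1-z)\sqrt2\,v$. Now restore the
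coordinates of $D$ in the reverse order of removal. When $e$ is restored,
every other element that was held at its removal has a coordinate of at
least $z$. So $F$ rises by at most $y_e\psi_e(z)$, and
\[
 (1-z)f(Q)\le v+(1-z)\sqrt2\,v
 +\sum_{e\in D\cap Q}\psi_e(z)+\sum_{e\in D\setminus Q}z\,\psi_e(z).
\]
Since $\psi_e$ is nonincreasing, Chebyshev's integral inequality gives
$\int_0^1z\psi_e(z)\,dz\le\phi_e/2\le\phi_e^+$. Integrating over $z$
therefore yields
$f(Q)/2\le v+v/\sqrt2+\phi^+(D)\le(1+\sqrt2)v$.
\end{proof}

\end{document}
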